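\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Flame speeds in random incompressible flows]{Flame speeds for the G-equation in random incompressible flows: A Hamilton-Jacobi approach via shifting barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the G-equation of turbulent combustion has an effective flame speed when the incompressible flow is random in both space and time. Using moving layers of still gas and comparing with explicit viscosity sub- and supersolutions, we show that stationarity and ergodicity are not enough. In every dimension $d\geqslant2$ there is a smooth, mean-zero, mixing flow of arbitrarily small amplitude in which homogenization fails, even in law, with or without viscosity. This flow decorrelates on windows of size $R$ at the rate $(\ln R)^{-1}$. Conversely, under the usual controllability assumption, the inviscid equation homogenizes almost surely whenever the rate is $(\ln R)^{-\gamma}$ with $\gamma>1$. The critical exponent is therefore $1$. The construction also shows that the condition $|\E V|<1$ in the theorem of Cardaliaguet and Souganidis on steady flows is optimal.
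\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A premixed flame advances into fresh gas at its laminar speed and is carried along by the surrounding flow. Predicting its large-scale speed from the statistics of that flow is a basic problem of turbulent combustion \cite{peters,xyr}. The standard level set model, written in the hyperbolic scaling, is the G-equation
\begin{equation}\label{eq:G}
\left\{\begin{aligned}
&u^\ep_t+V\Big(\frac t\ep,\frac x\ep\Big)\cdot Du^\ep=a\Big(\frac t\ep,\frac x\ep\Big)|Du^\ep|+\ep\kappa\Delta u^\ep,&& t>0,\ x\in\R^d,\\
&u^\ep(0,x)=g(x),&&x\in\R^d.
\end{aligned}\right.
\end{equation}
Here $\{u^\ep\geqslant0\}$ is the burnt region, $V$ is the fluid velocity, $a>0$ is the laminar speed and $\kappa\geqslant0$ is a viscosity. The classical model has $a\equiv1$, $\dv V=0$ and $\kappa=0$. We say that \eqref{eq:G} \emph{homogenizes} if $u^\ep$ converges locally uniformly, as $\ep\to0$, to the solution of a deterministic equation
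\begin{equation}\label{eq:eff}
\bar u_t=H(D\bar u),\qquad \bar u(0,\cdot)=g.
\end{equation}
In that case $H(-e)$ is the \emph{turbulent flame speed} in the direction of the unit vector $e$.

For periodic incompressible flows, homogenization of the inviscid equation was proved by Cardaliaguet et al.\ \cite{cns} and Xin and Yu \cite{xy}, with no restriction on the mean flow. For steady random flows, Nolen and Novikov \cite{nn} treated the plane. Cardaliaguet and Souganidis \cite{cs} then covered all stationary ergodic incompressible flows with $|\E V|<1$, in every dimension.

Less is known when the randomness involves time. Jing et al.\ \cite{jst1} considered front motion in media that are periodic in space and ergodic in time. Burago et al.\ \cite{bin} proved a controllability theorem for time-dependent incompressible flows and deduced homogenization under a finite range of dependence in time. The most general result we know is that of Zhang and Zlato\v s \cite{zz}. They assume uniform ($\phi$-)mixing between the whole past and the whole future. They obtain convergence in probability when the mixing coefficient tends to zero, and almost sure convergence when it decays algebraically.

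These works leave open whether such decorrelation is needed, or whether ergodicity suffices as it does for steady flows. Related models suggest the latter. Convex superlinear Hamilton-Jacobi equations homogenize in space-time ergodic media in the settings of \cite{kv,schwab,jst2}, and KPP fronts have deterministic speeds in space-time ergodic incompressible flows \cite{nx}. On the other side, Bakhtin and Li \cite{bl}, building on Chaika and Krishnan \cite{ck}, constructed a weakly mixing scalar field $a(t,x_1)$ for which the solutions of $\dot x_1=a(t,x_1)$ have no average velocity. This obstructs homogenization when the laminar speed is random. It does not apply to the classical model, since an incompressible flow on the line is constant in space.

In this paper we answer the question and determine how much decorrelation is required. We work with the following assumption.
\begin{itemize}
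\item[\bf (V)] The law of the random field $(a,V)$ is invariant under the translations of $\R^{1+d}$. Its realizations are Lipschitz continuous, $a>0$, and $a+|V|\leqslant M$ for a deterministic constant $M$.
\end{itemize}
A Lipschitz path $\gamma$ is \emph{admissible} if $|\dot\gamma(s)-V(s,\gamma(s))|\leqslant a(s,\gamma(s))$ for a.e.\ $s$. We write $(s,y)\to(t,x)$ if $s\leqslant t$ and some admissible path has $\gamma(s)=y$ and $\gamma(t)=x$. The controllability assumption reads:
\begin{itemize}
\item[\bf (C)] There is a deterministic $K\geqslant1$ such that $(s,y)\to(t,x)$ whenever $t-s\geqslant K(1+|x-y|)$.
\end{itemize}
It clearly holds if $\sup|V|<\inf a$. By \cite{bin}, it also holds for incompressible flows of any amplitude whose averages over spatial cubes of some fixed size are bounded by a constant smaller than $\inf a$. This is the class studied in \cite{bin,zz}.

We measure decorrelation on bounded windows only. For $1\leqslant D\leqslant R$, consider the restrictions of $(a,V)$ to
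\[
[-R,0]\times\overline B_R\qquad\text{and}\qquad[D,R]\times\overline B_R .
\]
Let $\beta(R,D)\in[0,1]$ be the total variation distance between their joint law and the product of their laws. Put $\beta(R,D)=0$ for $D>R$, and define
\begin{equation}\label{eq:eta}
\eta(R)=\inf_{D\geqslant1}\Big\{\frac DR+\beta(R,D)\Big\},\qquad R\geqslant1 .
\end{equation}
Thus $\eta(R)$ is small when a relatively short pause makes the past and the future nearly independent at scale $R$. Our decorrelation assumption is of Dini type:
\begin{itemize}
\item[\bf (D)] $\displaystyle\int_1^\infty\eta(R)\,\frac{dR}{R}<\infty$.
\end{itemize}

\subsection{Analytical framework}
A related phenomenon appears in the work of Tao et al.\ \cite{tlrx} on predator-prey systems in shifting habitats, which continues the geometric optics approach of \cite{freidlin,es,ly}. They encode a habitat edge moving at speed $c_e$ as a moving discontinuity in a Hamilton-Jacobi equation. They then enclose the half-relaxed limits \cite{bp} between an upper and a lower limiting equation, and read off the speeds from explicit viscosity solutions. One outcome is \emph{locking}: if $c_e$ lies between the spreading speeds of the poor habitat ahead and the good habitat behind, then the front travels exactly at $c_e$ \cite[Theorem 1.3]{tlrx}.

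A similar effect occurs in \eqref{eq:G}. A layer of still gas moving at a speed $c\geqslant1$ plays the part of the poor habitat, and an explicit supersolution shows that the flame cannot outrun it. We call such a layer a \emph{wall}. A KPP population has an exponential tail that crosses thin layers, so its poor habitat must have macroscopic size. For a flame a thin layer is enough. Walls can therefore occupy a vanishing fraction of space-time, and they can be hidden in a stationary flow at arbitrarily large scales. We alternate them with thin \emph{channels} that speed the flame up. The idea of letting long thin structures of two kinds overwrite smaller ones comes from Ziliotto \cite{ziliotto} and from \cite{ck,bl}.

For the positive result, we show that the half-relaxed limits of $u^\ep$ satisfy two limiting equations, with Hamiltonians $\overline H\geqslant\underline H$. We then prove that (D) forces $\overline H=\underline H$. As in \cite{bin,zz}, paths are restarted after a pause. We restart at a deterministic time, which requires only local decorrelation, and we conclude with the second moment argument of Hammersley and Kesten for superconvolutive sequences (see \cite{hammersley}).

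\begin{table}[htpb]
\caption{Homogenization of \eqref{eq:G} with $a\equiv1$, $\dv V=0$, $\kappa=0$ and $d\geqslant2$. The time-dependent flows satisfy (V) and (C).}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l}
\hline
Flow & Almost sure homogenization\\ \hline
Finite range of dependence in time & Holds \cite{bin}\\
Algebraic $\phi$-mixing in time & Holds \cite{zz}\\
$\eta(R)=O((\ln R)^{-\gamma})$, $\gamma>1$ & Holds (Theorem \ref{thm:yes})\\
Mixing, with $\eta(R)=O((\ln R)^{-1})$ & Can fail (Theorem \ref{thm:no})\\ \hline
Steady and ergodic, $|\E V|<1$ & Holds \cite{cs}\\
Steady and mixing, any given $|\E V|\geqslant1$ & Can fail (Theorem \ref{thm:steady})\\ \hline
\end{tabular}
\end{table}

\subsection{Advances and new phenomena}
\begin{itemize}
\item \textbf{The turbulent flame speed need not exist.} This happens although the Hamiltonian is convex and coercive and the flow is incompressible, small and mixing. Viscosity does not restore the speed. To our knowledge, no counterexample was known for incompressible flows.
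\item \textbf{The threshold is logarithmic.} The coefficient $\beta(R,D)$ is bounded by the $\phi$-mixing coefficient $\phi(D)$ (see \cite{bradley}). Taking $D=\sqrt R$, we see that (D) holds as soon as $\phi(D)=O((\ln D)^{-\gamma})$ with $\gamma>1$. So our positive result extends the almost sure theorems of \cite{bin,zz}, and it needs no mixing over unbounded regions.
\item \textbf{A strong mean wind separates random flows from periodic ones.} The restriction $|\E V|<1$ in \cite{cs} has no counterpart in the periodic theory, yet it cannot be relaxed even to $|\E V|\leqslant1$.
\end{itemize}

\subsection{Main theorems}
A stationary field is \emph{mixing} if $\PP(E\cap\tau_zF)\to\PP(E)\PP(F)$ as $|z|\to\infty$ for all events $E$ and $F$, where $\tau_z$ denotes the translation by $z$. Mixing implies ergodicity.

\begin{theorem}\label{thm:no}
Let $d\geqslant2$, $a\equiv1$, $\delta\in(0,1/2]$ and $\kappa_0\geqslant0$. There exist a flow $V$ satisfying {\rm(V)} and {\rm(C)}, constants $\sigma,C>0$, and a deterministic sequence $\ep_n\downarrow0$ with the following properties.
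\begin{enumerate}
\item[\rm(a)] $V$ is smooth and mixing, its derivatives of every order are bounded, and
\[
\dv V=0,\qquad \E V=0,\qquad |V|+|D_{t,x}V|\leqslant\delta,\qquad \eta(R)\leqslant \frac{C}{\ln R}\quad\text{for }R\geqslant2.
\]
\item[\rm(b)] For every $\kappa\in[0,\kappa_0]$, the solution of \eqref{eq:G} with $g(x)=-x_1$ satisfies
\[
\lim_{n\to\infty}\E\big(u^{\ep_{2n+1}}(1,0)-1\big)^+=0,\qquad
\lim_{n\to\infty}\E\big(1+\sigma-u^{\ep_{2n}}(1,0)\big)^+=0 .
\]
\item[\rm(c)] For this solution and each $t>0$ and $x\in\R^d$, the random variable $u^\ep(t,x)$ has no limit in law, and almost surely
\[
\liminf_{\ep\to0}u^\ep(t,x)\leqslant t-x_1<(1+\sigma)t-x_1\leqslant\limsup_{\ep\to0}u^\ep(t,x).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:yes}
Let $d\geqslant1$ and $\kappa=0$, and assume {\rm(V)}, {\rm(C)} and {\rm(D)}. There exist a deterministic, convex, positively $1$-homogeneous function $H$ and an event of probability one on which, for every uniformly continuous $g$, the solution of \eqref{eq:G} converges to the solution of \eqref{eq:eff} locally uniformly in $[0,\infty)\times\R^d$.
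\end{theorem}

The two theorems together identify the critical exponent.

\begin{corollary}
Let $d\geqslant2$, $a\equiv1$, $\kappa=0$ and $\gamma>0$. Equation \eqref{eq:G} homogenizes almost surely for every incompressible flow satisfying {\rm(V)}, {\rm(C)} and $\eta(R)=O((\ln R)^{-\gamma})$ if and only if $\gamma>1$.
\end{corollary}

Our last result concerns steady flows.

\begin{theorem}\label{thm:steady}
Let $d\geqslant2$, $a\equiv1$, $\kappa_0\geqslant0$, and let $m\in\R^d$ satisfy $|m|\geqslant1$. There exist a flow $V=V(x)$ and a deterministic sequence $\ep_n\downarrow0$ with the following properties. The flow is stationary and mixing on $\R^d$, it is bounded together with its derivatives of every order, and $\dv V=0$ and $\E V=m$. For every $\kappa\in[0,\kappa_0]$, the solution of \eqref{eq:G} with $g(x)=m\cdot x/|m|$ satisfies
\[
\lim_{n\to\infty}\E\big(u^{\ep_{2n+1}}(1,0)\big)^+=0,\qquad
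\lim_{n\to\infty}\E\big(1-u^{\ep_{2n}}(1,0)\big)^+=0 .
\]
In particular, $u^\ep(1,0)$ has no limit in law.
\end{theorem}

\begin{remark}\rm
Theorem \ref{thm:yes} is proved only for $\kappa=0$. We also do not decide rates that are $o(1/\ln R)$ but violate (D), such as $1/(\ln R\,\ln\ln R)$.
\end{remark}

\textbf{Outline of the paper.} Section \ref{sec:pre} collects basic facts. Section \ref{sec:hj} derives the two limiting equations, and Section \ref{sec:yes} shows that they coincide under (D), which proves Theorem \ref{thm:yes}. In Section \ref{sec:no} we build the walls and channels and prove Theorem \ref{thm:no}. Section \ref{sec:steady} adapts the construction to prove Theorem \ref{thm:steady}.

\section{Preliminaries}\label{sec:pre}

Throughout, $C$ denotes a deterministic constant that may change from line to line. It depends only on the fixed parameters of the section in which it appears.

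\subsection{Viscosity solutions}
For $\ep=1$, equation \eqref{eq:G} reads $\mathcal G[u]=0$, where
\[
\mathcal G[u]=u_t+V\cdot Du-a|Du|-\kappa\Delta u .
\]
Solutions are understood in the viscosity sense. For bounded Lipschitz coefficients and uniformly continuous data, there is a unique solution of at most linear growth. The comparison principle holds in that class and in bounded cylinders \cite{bcd,cil}. If $g$ is linear, then $u^\ep(t,x)=\ep u(t/\ep,x/\ep)$ with $u=u^1$.

When $g(x)=-x_1$, we measure the advance of the flame by
\begin{equation}\label{eq:z}
\overline z(t)=\sup_{x\in\R^d}\big(u(t,x)+x_1\big),\qquad \underline z(t)=\inf_{x\in\R^d}\big(u(t,x)+x_1\big).
\end{equation}

\begin{lemma}\label{lem:local}
Let $a\equiv1$ and $0\leqslant\kappa\leqslant\kappa_1$. Let $u$ and $\tilde u$ be the solutions with initial datum $-x_1$ for two Lipschitz flows $V$ and $\tilde V$, both bounded by $M-1$.
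\begin{enumerate}
\item[\rm(a)] For $0\leqslant s\leqslant t$ we have $\overline z(t)\leqslant\overline z(s)+M(t-s)$ and $\underline z(t)\geqslant\underline z(s)-M(t-s)$. In particular, $|u+x_1|\leqslant Mt$.
\item[\rm(b)] Put $M_1=M+(d+1)\kappa_1+1$. If $V=\tilde V$ in $[0,T]\times\overline B_{M_1T}$, then $|u(T,0)-\tilde u(T,0)|\leqslant2M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $-x_1+Mt$ is a supersolution and $-x_1-Mt$ is a subsolution, which gives (a). For (b), set
\[
b(t,x)=2MT\exp\big(\sqrt{1+|x|^2}-M_1T+(M_1-1)t\big).
\]
Since $|Db|\leqslant b$ and $\Delta b\leqslant(d+1)b$, we have $b_t\geqslant M|Db|+\kappa\Delta b$. Hence $\tilde u+b$ is a supersolution of the equation for $u$ in $(0,T]\times B_{M_1T}$. By (a), $b\geqslant2MT\geqslant u-\tilde u$ on the lateral boundary. Comparison gives $(u-\tilde u)(T,0)\leqslant2MTe^{1-T}\leqslant2M$, and the roles of $u$ and $\tilde u$ can be exchanged.
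\end{proof}

\subsection{Admissible paths}
Let $\kappa=0$ and assume (V). Write $(s,y)\to_\ep(t,x)$ for $(s/\ep,y/\ep)\to(t/\ep,x/\ep)$. The control representation of \eqref{eq:G} (see \cite{bcd}) is
\begin{equation}\label{eq:dpp}
u^\ep(t,x)=\max\{u^\ep(t-r,y):(t-r,y)\to_\ep(t,x)\},\qquad0\leqslant r\leqslant t .
\end{equation}
For $p\in\R^d$ and $r\geqslant0$, define
\[
X_p(t,x;r)=\max\{p\cdot(y-x):(t-r,y)\to(t,x)\},\qquad X^\ep_p(t,x;r)=\ep X_p\Big(\frac t\ep,\frac x\ep;\frac r\ep\Big).
\]

\begin{lemma}\label{lem:X}
The following assertions hold.
\begin{enumerate}
\item[\rm(a)] $X_p(t,x;r)$ is a Borel function of the restriction of $(a,V)$ to $[t-r,t]\times\overline B_{Mr}(x)$, and its law does not depend on $(t,x)$.
\item[\rm(b)] It is convex, positively $1$-homogeneous and $Mr$-Lipschitz in $p$. It is $M|p|$-Lipschitz in $r$, and it vanishes at $r=0$.
\item[\rm(c)] If $(s,y)\to(t,x)$, then $X_p(t,x;t-s+r)\geqslant p\cdot(y-x)+X_p(s,y;r)$.
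\end{enumerate}
\end{lemma}

\begin{proof}
Admissible paths are $M$-Lipschitz. They can be restricted, concatenated, and extended backwards by following the flow. Moreover, a uniform limit of paths that are admissible for uniformly convergent coefficients is admissible for the limit coefficients. So the maximum is attained and is upper semicontinuous in $(a,V)$. The assertions follow from these facts and stationarity.
\end{proof}

The same argument shows that the maximum remains Borel when $y$ is restricted to a closed cube, with the convention $\max\emptyset=-\infty$. We shall also use the following classical result.

\begin{lemma}[de Bruijn and Erd\H os \cite{dbe}]\label{lem:dbe}
Let $\varphi$ be positive and nondecreasing, with $\int_1^\infty\varphi(s)s^{-2}ds<\infty$. If a real sequence satisfies $c_{n+n'}\leqslant c_n+c_{n'}+\varphi(n+n')$ for all $n,n'\geqslant1$, then $c_n/n$ converges in $[-\infty,\infty)$.
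\end{lemma}

\section{The upper and lower effective Hamilton-Jacobi equations}\label{sec:hj}

In this section $\kappa=0$, (V) holds, and a realization of $(a,V)$ is fixed. Let $\overline H(p)$ and $\underline H(p)$ be the supremum and the infimum of all limits
\[
\lim_{j\to\infty}r^{-1}X_p^{\ep_j}(t_j,x_j;r),
\]
where $r>0$, $\ep_j\to0$, and $(t_j,x_j)$ is a convergent sequence. By Lemma \ref{lem:X}, both functions are $M$-Lipschitz and positively $1$-homogeneous.

Let $g$ be uniformly continuous with modulus $\varpi$. By \eqref{eq:dpp}, $|u^\ep(t,x)-g(x)|\leqslant\varpi(Mt)$. Hence the half-relaxed limits
\[
u^*(t,x)=\limsup_{\substack{\ep\to0\\(s,y)\to(t,x)}}u^\ep(s,y),\qquad u_*(t,x)=\liminf_{\substack{\ep\to0\\(s,y)\to(t,x)}}u^\ep(s,y)
\]
satisfy the same bound, and both equal $g$ at $t=0$.

\begin{proposition}\label{prop:hj}
In $(0,\infty)\times\R^d$, the function $u^*$ is a viscosity subsolution of $u_t=\overline H(Du)$, and $u_*$ is a viscosity supersolution of $u_t=\underline H(Du)$.
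\end{proposition}

\begin{proof}
Let a smooth function $\phi$ touch $u^*$ from above at $(t_0,x_0)$, where $t_0>0$, and put $p=D\phi(t_0,x_0)$. Choose $\ep_j\to0$ and $(t_j,x_j)$ converging to $(t_0,x_0)$ such that $u^{\ep_j}(t_j,x_j)$ tends to $u^*(t_0,x_0)$. Fix a small $r>0$. By \eqref{eq:dpp}, there are points $y_j$ with $(t_j-r,y_j)\to_{\ep_j}(t_j,x_j)$ and $u^{\ep_j}(t_j,x_j)=u^{\ep_j}(t_j-r,y_j)$. A subsequence of $y_j$ converges to a point $y$ with $|y-x_0|\leqslant Mr$ and $p\cdot(y-x_0)\leqslant r\overline H(p)$. Therefore
\[
\phi(t_0,x_0)\leqslant u^*(t_0-r,y)\leqslant\phi(t_0-r,y)\leqslant\phi(t_0,x_0)-r\phi_t(t_0,x_0)+r\overline H(p)+O(r^2).
\]
Dividing by $r$ and letting $r\to0$ gives $\phi_t(t_0,x_0)\leqslant\overline H(p)$.

If $\phi$ touches $u_*$ from below, choose $(t_j,x_j)$ realizing $u_*(t_0,x_0)$, and let $y_j$ be a maximizer for $X_p^{\ep_j}(t_j,x_j;r)$. Then $u^{\ep_j}(t_j,x_j)\geqslant u^{\ep_j}(t_j-r,y_j)$ by \eqref{eq:dpp}, and every limit point $y$ of $y_j$ satisfies $p\cdot(y-x_0)\geqslant r\underline H(p)$. The displayed inequalities now hold in reverse, with $u_*$ and $\underline H$ in place of $u^*$ and $\overline H$.
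\end{proof}

\section{Existence of the flame speed under the Dini condition}\label{sec:yes}

Throughout this section $\kappa=0$, and (V), (C) and (D) hold. Put
\[
\mathcal E(R)=R\,\eta(R)=\inf_{D\geqslant1}\{D+R\beta(R,D)\}.
\]
The coefficient $\beta$ is nondecreasing in $R$ and nonincreasing in $D$. Hence $\mathcal E$ is nondecreasing, and $\eta(R)\leqslant2\int_R^{2R}\mathcal E(s)s^{-2}ds$. Thus (D) gives
\begin{equation}\label{eq:dini}
\int_1^\infty\frac{\mathcal E(s)}{s^2}\,ds<\infty\qquad\text{and}\qquad\sum_{k\geqslant0}\eta(2^kR)<\infty\quad\text{for every }R\geqslant1 .
\end{equation}
Fix a unit vector $p$ and abbreviate $X(r)=X_p(0,0;r)$. Let $\tilde X$ be an independent copy of the process $X$.

\subsection{An approximate superadditivity estimate}

\begin{lemma}\label{lem:super}
Put $C_1=M+\sqrt d+1$. For all $r,r'\geqslant1$ and every nondecreasing $1$-Lipschitz function $\Phi$,
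\[
\E\,\Phi\big(X(r+r')\big)\geqslant\E\,\Phi\big(X(r)+\tilde X(r')\big)-C\,\mathcal E\big(C_1(r+r')\big).
\]
\end{lemma}

\begin{proof}
Let $R=C_1(r+r')$, take any $D_0\geqslant1$, and set $D=D_0+K(1+\sqrt d)$. It suffices to prove the inequality with the error $C(D_0+R\beta(R,D_0))$. If $D\geqslant r'$, this is immediate, because
\[
X(r+r')\geqslant X(r)-Mr'\geqslant X(r)+\tilde X(r')-2MD .
\]

Suppose that $D<r'$. Let $Z$ be the lexicographically first point of $\Z^d$ for which the cube $Z+[0,1]^d$ contains a maximizer $Y$ for $X_p(r,0;r)$. Then $Z$ is a Borel function of the field in $[0,r]\times\overline B_R$, and $|Z|\leqslant Mr+\sqrt d$. By (C), we have $(-D,Z)\to(0,Y)\to(r,0)$. Lemma \ref{lem:X}(c) yields
\[
X_p(r,0;r+r')\geqslant F:=X_p(r,0;r)+X_p(-D,Z;r'-D)-\sqrt d .
\]
For each possible value $z$ of $Z$, the variable $X_p(-D,z;r'-D)$ depends only on the field in $[-r',-D]\times\overline B_R$. So $F$ is a Borel function of the restrictions of $(a,V)$ to the two windows $[-r',-D]\times\overline B_R$ and $[0,r]\times\overline B_R$. After a time translation by $D$, these lie inside the windows that define $\beta(R,D)$.

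Since $|F|\leqslant CR$, replacing the joint law of the two restrictions by the product law changes $\E\Phi(F)$ by at most $CR\beta(R,D)\leqslant CR\beta(R,D_0)$. Under the product law, condition on the later window. By stationarity, $X_p(-D,Z;r'-D)$ then has the law of $X(r'-D)$, whatever the value of $Z$. Thus $F$ is distributed as $X(r)+\tilde X(r'-D)-\sqrt d$. This variable is at least $X(r)+\tilde X(r')-MD-\sqrt d$, and the claim follows.
\end{proof}

\subsection{Determinacy of the flame speed}

\begin{lemma}\label{lem:var}
The limit $H(p)=\lim_{r\to\infty}\E X(r)/r$ exists. Moreover, for every $r>0$,
\[
\sum_{k\geqslant0}\operatorname{Var}\Big(\frac{X(2^kr)}{2^kr}\Big)<\infty .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:super} with $\Phi(x)=x$ and by \eqref{eq:dini}, the sequence $-\E X(n)$ satisfies the hypothesis of Lemma \ref{lem:dbe}. Since $X$ is $M$-Lipschitz and $X(0)=0$, the limit is finite and exists along real $r$.

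For the second claim we may assume $r\geqslant1$. Let $Y_r=M-X(r)/r\in[0,2M]$, and define $\tilde Y_r$ in the same way from $\tilde X$. Take $\Phi(x)=-(2Mr-x)^2/(8Mr)$ on $[-2Mr,2Mr]$, extended by constants outside this interval. It is nondecreasing and $1$-Lipschitz, so Lemma \ref{lem:super} with $r'=r$ gives
\[
\E Y_{2r}^2\leqslant\E\Big(\frac{Y_r+\tilde Y_r}2\Big)^2+C\eta(2C_1r)=(\E Y_r)^2+\frac12\operatorname{Var}Y_r+C\eta(2C_1r).
\]
Writing $\mu_k$ and $v_k$ for the mean and the variance of $Y_{2^kr}$, we obtain
\[
v_{k+1}\leqslant\tfrac12v_k+\mu_k^2-\mu_{k+1}^2+C\eta(2^{k+1}C_1r).
\]
The terms in $\mu_k$ telescope, and the last term is summable by \eqref{eq:dini}. Hence $\sum_k v_k<\infty$.
\end{proof}

We extend $H$ to $\R^d$ by homogeneity. By Lemma \ref{lem:X}(b), it is convex and $M$-Lipschitz.

\begin{lemma}\label{lem:equal}
Almost surely, $\overline H=\underline H=H$ on $\R^d$.
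\end{lemma}

\begin{proof}
All three functions are Lipschitz and homogeneous, so it is enough to treat one fixed unit vector $p$. By Lemma \ref{lem:var}, stationarity, Chebyshev's inequality and the Borel-Cantelli lemma, almost surely
\begin{equation}\label{eq:rational}
\lim_{k\to\infty}X_p^{2^{-k}}(t,x;r)=rH(p)\qquad\text{for all rational }t,\ x\text{ and }r>0 .
\end{equation}
Fix such a realization. By (C) and Lemma \ref{lem:X}(b),(c), if $t'-t\geqslant K(\ep+|x'-x|)$, then
\begin{equation}\label{eq:onesided}
X_p^\ep(t',x';r)\geqslant X_p^\ep(t,x;r)-|x'-x|-M(t'-t).
\end{equation}

Let $(t_j,x_j,r_j)$ converge to $(t,x,r)$ with $r>0$, and suppose first that $\ep_j=2^{-k_j}$ with $k_j\to\infty$. Given $\theta\in(0,r)$, choose rational $\hat x$, $\hat r$ and $t^\pm$ with
\[
|\hat x-x|<\theta,\qquad|\hat r-r|<\theta,\qquad2K\theta<\pm(t^\pm-t)<3K\theta .
\]
For large $j$, inequality \eqref{eq:onesided} and the Lipschitz bound in $r$ give
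\[
X_p^{\ep_j}(t^-,\hat x;\hat r)-C\theta\leqslant X_p^{\ep_j}(t_j,x_j;r_j)\leqslant X_p^{\ep_j}(t^+,\hat x;\hat r)+C\theta .
\]
Using \eqref{eq:rational} and letting $\theta\to0$, we find that $X_p^{\ep_j}(t_j,x_j;r_j)$ tends to $rH(p)$.

For a general sequence $\ep_j\to0$, write $1/\ep_j=\rho_j2^{k_j}$ with $\rho_j\in[1,2)$. Then
\[
X_p^{\ep_j}(t_j,x_j;r_j)=\rho_j^{-1}X_p^{2^{-k_j}}(\rho_jt_j,\rho_jx_j;\rho_jr_j).
\]
By the previous case, this tends to $rH(p)$ along every subsequence on which $\rho_j$ converges. Hence it does so along the whole sequence.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:yes}]
Work on the event of Lemma \ref{lem:equal}, which does not depend on $g$. By Proposition \ref{prop:hj}, $u^*$ is a subsolution and $u_*$ is a supersolution of \eqref{eq:eff}, and both lie within $\varpi(Mt)$ of $g$. Since $H$ is Lipschitz, the comparison principle gives $u^*\leqslant\bar u\leqslant u_*$. As $u_*\leqslant u^*$, the two limits equal $\bar u$, which means that the convergence is locally uniform.
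\end{proof}

\section{Nonexistence of the flame speed in time-dependent flows}\label{sec:no}

From now on $d\geqslant2$, $a\equiv1$ and $\ep=1$, and the initial datum is $-x_1$. We write $x=(x_1,x')$, and similarly for vector fields. It is convenient to work in a frame moving at speed $c$, where the walls are at rest and the gas blows against the flame. Fix
\[
A>0,\qquad1\leqslant c<1+A,
\]
and consider Lipschitz flows of the form
\begin{equation}\label{eq:class}
V=W-ce_1,\qquad|W|\leqslant C_0A,\qquad|W'|\leqslant\tfrac12 .
\end{equation}
The constant $C_0$ depends only on $d$ and is fixed in \eqref{eq:Wbounds} below. Set
\[
M=1+c+C_0A,\qquad N=3(A+M),\qquad v=\frac{1+A-c}2,\qquad\kappa_1=\frac v{dN},
\]
and assume that $0\leqslant\kappa\leqslant\kappa_1$.

\subsection{Explicit super- and subsolutions}
In the next two lemmas, $V$ satisfies \eqref{eq:class}, $S\geqslant64$, $y\in\R^d$ and $0\leqslant s_1\leqslant s_2$. The functions $\overline z$ and $\underline z$ are those of \eqref{eq:z}. The first lemma is the analogue of locking.

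\begin{lemma}[Walls]\label{lem:wall}
Suppose that $W(t,x)=0$ whenever $t\in[s_1,s_2]$ and $\dist(x_1-y_1,S\Z)\leqslant S^{2/3}$. Then
\[
\overline z(s_2)\leqslant\overline z(s_1)+2S+CS^{-1/3}(s_2-s_1).
\]
\end{lemma}

\begin{proof}
Fix a smooth $\zeta\geqslant0$ with integral one and support in $(-1,1)$. Define the staircase $\varphi$ by
\[
\varphi(y_1)=y_1,\qquad\varphi'(x_1)=S^{1/3}\sum_{j\in\Z}\zeta\Big(\frac{x_1-y_1-jS}{S^{2/3}}\Big).
\]
It increases by exactly $S$ over each period, so $|\varphi(x_1)-x_1|\leqslant S$. Also $\theta:=\kappa_1\|\varphi''\|_\infty\leqslant CS^{-1/3}$. Put
\[
\overline u=\overline z(s_1)+S-\varphi(x_1)+\theta(t-s_1).
\]
On the support of $\varphi'$ we have $V=-ce_1$. Therefore, for $t\in[s_1,s_2]$,
\[
\mathcal G[\overline u]=\theta+(c-1)\varphi'+\kappa\varphi''\geqslant0 .
\]
Since $u\leqslant\overline u$ at time $s_1$, the same holds at time $s_2$. This is the claim.
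\end{proof}

\begin{lemma}[Channels]\label{lem:channel}
Suppose that $W(t,x)=Ae_1$ whenever $t\in[s_1,s_2]$ and $\dist(x'-y',S\Z^{d-1})\leqslant1$. Then
\[
\underline z(s_2)\geqslant\underline z(s_1)+v(s_2-s_1)-CS .
\]
\end{lemma}

\begin{proof}
For $q\in y'+S\Z^{d-1}$, put
\[
\Theta(x')=N\sqrt{1+|x'-q|^2},\qquad\underline u=\underline z(s_1)-x_1+v(t-s_1)-\Theta(x').
\]
Since $\kappa\Delta\Theta\leqslant\kappa_1dN=v$, we have
\[
\mathcal G[\underline u]\leqslant2v-V_1-V'\cdot D\Theta-\sqrt{1+|D\Theta|^2}.
\]
Where $|x'-q|\leqslant1$, we have $V=(A-c)e_1$, and the right side is at most $2v-(A-c)-1=0$. Elsewhere $|D\Theta|\geqslant N/\sqrt2\geqslant2N/3$. Using $|V'|\leqslant1/2$ and $2v\leqslant A$, the right side is then at most
\[
A+M-\tfrac12|D\Theta|\leqslant A+M-N/3=0 .
\]
So $\underline u$ is a subsolution on $[s_1,s_2]\times\R^d$, and it lies below $u$ at time $s_1$. Hence $u\geqslant\underline u$ at time $s_2$. For a given $x$, choose $q$ nearest to $x'$, so that $\Theta(x')\leqslant CS$.
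\end{proof}

\subsection{Construction of the flow}\label{sub:constr}
Fix a smooth $\varrho_1\geqslant0$ with integral one and support in $(-1,1)^{1+d}$. For $\ell\geqslant1$, set $\varrho(t,x)=\ell^{-1}\varrho_1(t,x_1/\ell,x')$. To any measurable function $\Psi_0$ with $|\Psi_0|\leqslant2A$ we associate
\begin{equation}\label{eq:W}
\Psi=\Psi_0*\varrho,\qquad W=(\partial_2\Psi,-\partial_1\Psi,0,\dots,0).
\end{equation}
Then $W$ is smooth and divergence free, and its derivatives of every order are bounded. The $L^1$ norm of each derivative of $\varrho$ is bounded independently of $\ell$, and $\|\partial_1\varrho\|_{L^1}=\ell^{-1}\|\partial_1\varrho_1\|_{L^1}$. So there is $C_0=C_0(d)$, and we can fix $\ell=\ell(A,d)$, such that
\begin{equation}\label{eq:Wbounds}
|W|+|D_{t,x}W|\leqslant C_0A,\qquad|W'|\leqslant\tfrac12 .
\end{equation}

\emph{Patterns.} Let $S>64$ and $S^{2/3}\geqslant\ell$. A pattern of spacing $S$ consists of a set $P\subset\R^d$ and a function $\psi$ on $P$. There are two kinds.
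\begin{itemize}
\item The \emph{wall pattern} has $P=\{x:\dist(x_1,S\Z)\leqslant2S^{2/3}\}$ and $\psi=0$.
\item The \emph{channel pattern} has $P=\bigcup_{q\in S\Z^{d-1}}\{x:|x'-q|_\infty\leqslant2\}$. On the tube around $q=(q_2,\dots,q_d)$, its function is $\psi(x)=A(x_2-q_2)$.
\end{itemize}
The support of $\varrho$ shows the following.
\begin{itemize}
\item[$(*)$] Suppose that $\Psi_0(t,x)=\psi(x-y)$ for all $t\in(s_1-1,s_2+1)$ and $x\in y+P$. Then $W$ satisfies the hypothesis of Lemma \ref{lem:wall} for a wall pattern, and that of Lemma \ref{lem:channel} for a channel pattern.
\end{itemize}

\emph{Levels and blocks.} For integers $k\geqslant3$, let
\[
L_k=2^k,\qquad S_k=\frac{2^k}{k},\qquad p_k=\frac1{k\ln k}.
\]
The sequence $S_k$ is increasing, and $\sum p_k=\infty$. Choose $i_1$ so large that $S_{i_1}>64$ and $S_{i_1}^{2/3}\geqslant\ell$. Inductively, choose $j_n\geqslant i_n$ such that the block $I_n=\{i_n,\dots,j_n\}$ satisfies
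\begin{equation}\label{eq:block}
\sum_{k\in I_n}p_k\geqslant n,
\end{equation}
and set $i_{n+1}=2j_n$. Only levels $k$ that belong to a block are used. Put $T_n=2^{j_n}$. For $k\in I_n$, put $\Lambda_k=T_n^2$, so that $\Lambda_k\geqslant L_k^2$. Let $(P_k,\psi_k)$ be the pattern of spacing $S_k$, taken to be a wall pattern if $n$ is odd and a channel pattern if $n$ is even.

\emph{Patches.} For each level $k$, take an independent Poisson process in $\R^{1+d}$ with intensity $p_k/(L_k\Lambda_k^d)$. Each of its points $(s,y)$ defines a \emph{patch} with
\begin{itemize}
\item \emph{life} $[s,s+L_k]$ and \emph{cube} $y+[0,\Lambda_k]^d$;
\item \emph{active set} $[s,s+L_k]\times\big(y+([0,\Lambda_k]^d\cap P_k)\big)$;
\item value $\psi_k(x-y)$ at each point $(t,x)$ of its active set.
\end{itemize}
Patches are ordered first by level and then lexicographically by $(s,y)$. This order is translation invariant.

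\begin{lemma}\label{lem:count}
Let $J$ be a bounded interval and $1\leqslant R\leqslant\Lambda_k$. The expected number of patches of level $k$ whose active set meets $J\times[-R,R]^d$ is at most
\[
Cp_k\Big(1+\frac{|J|}{L_k}\Big)\min\Big\{1,\frac R{S_k}+S_k^{-1/3}\Big\}.
\]
\end{lemma}

\begin{proof}
For such a patch, $s$ lies in an interval of length $|J|+L_k$, and $y$ lies in a cube of side at most $3\Lambda_k$. In addition, $y_1$ (for walls) or $y_2$ (for channels) lies within distance $R+2S_k^{2/3}$ of $S_k\Z$. Since $S_k\leqslant\Lambda_k$, the last condition leaves a fraction at most $C(R/S_k+S_k^{-1/3})$ of the cube. Multiplying the resulting volume by the intensity gives the bound.
\end{proof}

The bound is summable in $k$. Hence, outside a translation invariant null event, every compact set meets only finitely many active sets. We define $\Psi_0(t,x)$ to be the value of the highest patch whose active set contains $(t,x)$. We set $\Psi_0=0$ where there is no such patch, and on the null event. Then $|\Psi_0|\leqslant2A$, and $W$ is given by \eqref{eq:W}.

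The field $W$ is a translation equivariant function of a marked homogeneous Poisson process, so it is stationary and mixing. Since $\E\Psi_0$ is constant and the derivatives of $\varrho$ have integral zero, $\E W=0$.

\subsection{Decorrelation of the flow}

\begin{lemma}\label{lem:eta}
The field $\hat V(t,x)=W(t,x-cte_1)$ satisfies $\eta(R)\leqslant C/\ln R$ for $R\geqslant2$.
\end{lemma}

\begin{proof}
Since $\eta\leqslant2$, we may assume that $R$ is large. Take $D=R/\ln R$ and $R'=(1+c)R+\ell$. The restrictions of $\hat V$ to the two windows in the definition of $\beta(R,D)$ are determined by the patches whose active sets meet, respectively,
\[
Q^-=[-R-1,1]\times[-R',R']^d\qquad\text{and}\qquad Q^+=[D-1,R+1]\times[-R',R']^d .
\]
The patches meeting only $Q^-$, only $Q^+$, and both, form three independent Poisson processes. Let $\mu$ be the expected number of points of the third. Using an independent copy of the third process for the later window produces the product law. It changes nothing when both copies are empty. Thus $\beta(R,D)\leqslant2\mu$.

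A patch of the third kind has $L_k\geqslant D-2$, so $\Lambda_k\geqslant L_k^2\geqslant R'$. Its active set meets $\{1\}\times[-R',R']^d$. By Lemma \ref{lem:count},
\[
\mu\leqslant C\sum_{2^k\geqslant D-2}p_k\min\Big\{1,\frac R{S_k}+S_k^{-1/3}\Big\}.
\]
Put $\nu=\log_2R$. The sum has $O(\ln\nu)$ terms with $k\leqslant\nu+2\log_2\nu$, and each of them is $O(1/(\nu\ln\nu))$. Since $p_k/S_k\leqslant2^{-k}$, the remaining terms add up to $O(\nu^{-2})$. Hence $\mu\leqslant C/\nu$, and $\eta(R)\leqslant D/R+2\mu\leqslant C/\ln R$.
\end{proof}

\subsection{Oscillation of the flame position}

\begin{proposition}\label{prop:osc}
Let $u$ be the solution for the flow $V=W-ce_1$. As $n\to\infty$,
\[
\E\Big(\frac{u(T_n,0)}{T_n}\Big)^+\to0\quad\text{for odd }n,\qquad\E\Big(v-\frac{u(T_n,0)}{T_n}\Big)^+\to0\quad\text{for even }n .
\]
\end{proposition}

\begin{proof}
Let $n$ be large. With $M_1$ from Lemma \ref{lem:local}, write
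\[
T=T_n,\qquad\Lambda=T^2,\qquad R=M_1T+\ell,\qquad Q=[-1,T+1]\times[-R,R]^d .
\]

\textbf{Step 1: A likely event.} Let $G$ be the event that
\begin{enumerate}
\item[(i)] no active set of level $k>j_n$ meets $Q$, and
\item[(ii)] whenever a patch with level in $I_n$ has life meeting $[-1,T+1]$ and cube meeting $[-R,R]^d$, its cube contains $[-R,R]^d$.
\end{enumerate}
The next level after $j_n$ is $2j_n$. So, by Lemma \ref{lem:count}, (i) fails with probability at most
\[
C\sum_{k\geqslant2j_n}\big(T2^{-k}+S_k^{-1/3}\big)\leqslant\frac CT+C\sum_{k\geqslant2j_n}S_k^{-1/3}.
\]
The points $y$ whose cube meets $[-R,R]^d$ without containing it fill a volume at most $CR\Lambda^{d-1}$. Since $L_k\leqslant T$ for $k\in I_n$, (ii) fails with probability at most
\[
C\sum_{k\in I_n}p_k\,\frac T{L_k}\,\frac R\Lambda\leqslant C\sum_{k\geqslant i_n}2^{-k}.
\]
Hence $\PP(G)\to1$.

\textbf{Step 2: Patches of block $n$ cover most times.} Let $\mathcal P$ be the finite set of patches with level in $I_n$, with life meeting $[-1,T+1]$, and with cube containing $[-R,R]^d$. Let $U$ be the measure of the set of times in $[0,T]$ that lie in the life of no patch of $\mathcal P$. Let $\Sigma$ be the sum of the spacings of the patches of $\mathcal P$.

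The number of patches of $\mathcal P$ alive at a given time in $[0,T]$ is a Poisson variable. By \eqref{eq:block}, its mean is $(1-2R/\Lambda)^d\sum_{k\in I_n}p_k\geqslant n/2$. Consequently,
\begin{equation}\label{eq:US}
\E U\leqslant Te^{-n/2},\qquad\E\Sigma\leqslant C\sum_{k\in I_n}p_k\,\frac T{L_k}\,S_k=CT\sum_{k\in I_n}\frac{p_k}k\leqslant\frac{CT}{i_n}.
\end{equation}

Split the covered part of $[0,T]$ into the maximal intervals $J_1,\dots,J_h$ on which the highest living patch of $\mathcal P$ stays the same. Denote by $\pi_i$ this patch for $J_i$, and by $S^{(i)}$ its spacing. The left endpoint of $J_i$ is either the first time in $[0,T]$ at which $\pi_i$ is alive, or the time of death of a higher patch of $\mathcal P$. We charge $S^{(i)}$ to $\pi_i$ in the first case, and to that higher patch in the second. Every patch is charged at most twice, each time by at most its own spacing. Therefore
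\begin{equation}\label{eq:charge}
\sum_{i=1}^hS^{(i)}\leqslant2\Sigma .
\end{equation}

\textbf{Step 3: Extension to the whole space.} Build $\tilde\Psi_0$ and $\tilde W$ by the same rules as $\Psi_0$ and $W$, but from a modified family of patches. Keep all patches of level $k<i_n$. Keep the patches of $\mathcal P$, with their patterns extended from their cubes to all of $\R^d$. Discard all the others. Let $\tilde u$ be the solution for the flow $\tilde W-ce_1$, which again satisfies \eqref{eq:class}.

On $G$ we have $\tilde\Psi_0=\Psi_0$ in $Q$, and hence $\tilde W=W$ in $[0,T]\times\overline B_{M_1T}$. By Lemma \ref{lem:local}(b),
\begin{equation}\label{eq:close}
|u(T,0)-\tilde u(T,0)|\leqslant2M\qquad\text{on }G .
\end{equation}

\textbf{Step 4: Comparison.} During $J_i$, the patch $\pi_i$ is the highest living patch of the modified family. By $(*)$, Lemma \ref{lem:wall} (for odd $n$) or Lemma \ref{lem:channel} (for even $n$) applies to $\tilde u$ on $J_i$ shortened by $1$ at each end, if this interval is nonempty. The remaining times in $[0,T]$ form finitely many intervals, of total length at most $U+2h\leqslant U+4\Sigma$. On these we use Lemma \ref{lem:local}(a). Adding the estimates, starting from $\overline z(0)=\underline z(0)=0$, and using \eqref{eq:charge}, we obtain
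\[
\begin{aligned}
&\tilde u(T,0)\leqslant C(U+\Sigma)+CS_{i_n}^{-1/3}T&&\text{for odd }n,\\
&\tilde u(T,0)\geqslant vT-C(U+\Sigma)&&\text{for even }n.
\end{aligned}
\]
Off $G$ we have $|u(T,0)|\leqslant MT$. The proposition now follows from \eqref{eq:US}, \eqref{eq:close} and $\PP(G)\to1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:no}]
Take $c=1$, and put $\sigma=v=A/2$. The field $\hat V(t,x)=W(t,x-te_1)$ is stationary, mixing, divergence free and of mean zero. By \eqref{eq:Wbounds}, we may choose $A$ so small that $|\hat V|+|D_{t,x}\hat V|\leqslant\delta$. Then $|\hat V|\leqslant1/2$, so (C) holds with $K=2$. Together with Lemma \ref{lem:eta}, this gives (a) for $\hat V$.

If $u$ is the solution for $W-e_1$, then $\hat u(t,x)=u(t,x-te_1)$ is the solution for $\hat V$. By stationarity, the law of $u(t,x)+x_1$ does not depend on $x$. Hence $\hat u(T,0)$ has the law of $T+u(T,0)$. Proposition \ref{prop:osc} therefore gives (b) for $\hat V$, with $\ep_n=1/T_n$ and $\kappa\in[0,\kappa_1]$.

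To cover $[0,\kappa_0]$, take $\lambda=\max\{1,\kappa_0/\kappa_1\}$ and use the flow $\hat V(t/\lambda,x/\lambda)$. Its solution with viscosity $\lambda\kappa$ is $\lambda\hat u(t/\lambda,x/\lambda)$, so (b) holds with $\ep_n=1/(\lambda T_n)$. The properties in (a) persist, with a different $C$, and so does (C).

For (c), note that $u^\ep(t,x)+x_1$ has the law of $t\,u^{\ep/t}(1,0)$. By (b), a limit in law would be supported both in $(-\infty,t]$ and in $[(1+\sigma)t,\infty)$, which is impossible. Finally, convergence in $L^1$ implies almost sure convergence along a subsequence. This yields the bounds on the lower and upper limits.
\end{proof}

\section{Steady flows with a strong mean wind}\label{sec:steady}

\begin{proof}[\bf Proof of Theorem \ref{thm:steady}]
After a rotation, $m=-ce_1$ with $c=|m|\geqslant1$, and $g(x)=-x_1$. Take $A=c+1$, so that $v=1$, and keep the other constants of Section \ref{sec:no}. For $n\geqslant n_0$, put
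\[
T_n=2^{4^n},\qquad S_n=T_n^{1/2},\qquad\Lambda_n=T_n^2,
\]
where $n_0$ is so large that $S_{n_0}>64$ and $S_{n_0}^{2/3}\geqslant\ell$. Level $n$ carries the pattern of spacing $S_n$, made of walls for odd $n$ and of channels for even $n$. Its patches are based at the points $y$ of an independent Poisson process in $\R^d$ with intensity $n/\Lambda_n^d$. They have cube $y+[0,\Lambda_n]^d$ and life $\R$.

As in Lemma \ref{lem:count}, for $1\leqslant R\leqslant\Lambda_j$ the expected number of active sets of level $j$ that meet $\R\times[-R,R]^d$ is at most $Cj(R/S_j+S_j^{-1/3})$. This is summable in $j$. The rules of Subsection \ref{sub:constr} thus define a time independent field $W$, which is stationary and mixing on $\R^d$ and has mean zero. Put $V=W-ce_1$. It has all the properties listed in the theorem.

Let $0\leqslant\kappa\leqslant\kappa_1$, let $n$ be large, and put $R=M_1T_n+\ell$. Consider three events.
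\begin{itemize}
\item An active set of level $j>n$ meets $\R\times[-R,R]^d$. Since $S_{n+1}=T_n^2$, the probability is at most $C\sum_{j>n}j(T_n/S_j+S_j^{-1/3})$, which tends to zero.
\item A cube of level $n$ meets $[-R,R]^d$ without containing it. The probability is at most $CnR/\Lambda_n\leqslant Cn/T_n$.
\item No cube of level $n$ contains $[-R,R]^d$. The probability is at most $e^{-n/2}$.
\end{itemize}
Suppose that none of them occurs. Among the patches of level $n$ whose cube contains $[-R,R]^d$, take the highest, and let $y$ be its base point. Then $\Psi_0=\psi_n(\cdot-y)$ on $(y+P_n)\cap[-R,R]^d$. Define $\tilde\Psi_0=\psi_n(\cdot-y)$ on all of $y+P_n$, and $\tilde\Psi_0=\Psi_0$ elsewhere. The corresponding flow agrees with $V$ in $\overline B_{M_1T_n}$. By $(*)$, it satisfies the hypothesis of Lemma \ref{lem:wall} or Lemma \ref{lem:channel} on the whole interval $[0,T_n]$. These lemmas and Lemma \ref{lem:local}(b) give
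\[
\begin{aligned}
&u(T_n,0)\leqslant CS_n+CS_n^{-1/3}T_n=o(T_n)&&\text{for odd }n,\\
&u(T_n,0)\geqslant T_n-CS_n=T_n-o(T_n)&&\text{for even }n.
\end{aligned}
\]
Since $|u(T_n,0)|\leqslant MT_n$ always holds, the two limits in the theorem follow, with $\ep_n=1/T_n$ and $\kappa\in[0,\kappa_1]$. The dilation used in the proof of Theorem \ref{thm:no} preserves the mean and extends the conclusion to $\kappa\in[0,\kappa_0]$.
\end{proof}

\end{document}
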